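# Sound emission in dark soliton collisions in a toroidal Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the energy that two gray solitons lose when they collide in a ring-shaped Bose-Einstein condensate. For small opposite velocities $\pm v$, and any transverse confinement under which the black soliton is stable, the loss in a large ring scales as $v^5\ln^2(1/v)$. We express it completely in terms of static properties of a single soliton. In a ring of radius $R$, this law gives way to an exponential suppression below a velocity proportional to $1/R$. For tight confinement we also obtain the full spectrum of the emitted sound in closed form, for any two soliton velocities. It determines both outgoing velocities and shows that the head-on loss vanishes as $(1-v^2/c^2)^{11/2}$ near the sound speed $c$. The two calculations are independent, and they agree exactly where both apply.

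## I. Introduction

Dark solitons are localized density dips that travel undistorted through a repulsive Bose-Einstein condensate. In one dimension (1D) the Gross-Pitaevskii (GP) equation is integrable and their collisions are elastic [1,2]. A real condensate has transverse degrees of freedom, which break integrability, so that colliding solitons can emit sound. Since the energy of a dark soliton decreases with its speed, a soliton that loses energy comes out faster.

A toroidal trap is a natural setting for this effect, because the solitons move freely between encounters [3,4]. Jezek, Capuzzi and Cataldo [3] simulated such a system. They detected no loss for very slow solitons and a growing velocity for faster ones. In earlier simulations of a cylindrical condensate, Komineas and Brand [5] found a loss that peaks at intermediate speeds and becomes negligible at both ends of the range. A similar curve has been computed for Fermi superfluids [6]. These studies do not give the law that governs the loss.

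Analytical results exist for related processes. Muryshev *et al.* [7] derived the quintic term generated by tight confinement and calculated the reflection of sound from one soliton. Radiation is also known for a single dark soliton that accelerates [8] or crosses an obstacle [9], and single-soliton perturbation theory has recently been revisited [10]. For *bright* solitons with a quintic perturbation, the collisional loss is known at large velocity [11,12]. For dark solitons, Ref. [13] studies the quantities that remain approximately conserved in a collision. To our knowledge, neither the spectrum nor the energy radiated by two colliding dark solitons has been published.

Here we derive both, by a matched expansion in the velocity and by first-order perturbation theory in the confinement. These are asymptotic methods: the leading coefficients are calculated exactly, but we do not prove bounds on the remainders.

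Section II specifies the two limits, and Section III collects the soliton solutions that we need. In Section IV we calculate the emission amplitudes, Eqs. (20) and (30). Section V turns them into energy and velocity changes and treats the finite size of the ring. Section VI contains the conclusions.

## II. The system

We set $\hbar$ and the atomic mass equal to one. The order parameter obeys

$$
i\Psi_t=(\hat H-\mu+g|\Psi|^2)\Psi,\qquad \hat H=-\tfrac12\nabla^2+V_{\rm trap}(r,z),\qquad g>0. \tag{1}
$$

We use the arc length $x$ along the ring, measured from the collision point. The symbol $\perp$ refers to the cross section, which is one-dimensional if the $z$ motion is frozen. **A prime always denotes $\partial/\partial\mu$.** The ground state $\Phi$ has linear density $n=\int_\perp\Phi^2$ and sound speed $c=\sqrt{n/n'}$, and we write $X=v/c$. Before the collision, the two solitons are the only excitations.

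In the *slow limit*, $X\to0$ at fixed $\mu$ and fixed transverse potential, while $R$ grows at least as $1/X$. The curvature then drops out and $\hat H=-\frac12\partial_x^2+\hat H_\perp$. No reduction to 1D is made.

In the *tight limit*, the velocities are arbitrary, $R$ is large compared with the collision region and the emitted wavelengths, and $c^2$ is small compared with the transverse excitation energies $\Delta_j$. Let $\varphi_j$ be the real orthonormal transverse modes, choose $R$ so that $\int_\perp\varphi_0^2R^2/r^2=1$, and define

$$
I_j=\frac{\int_\perp\varphi_0^3\varphi_j}{\int_\perp\varphi_0^4},\qquad K_j=\int_\perp\varphi_0\varphi_j\frac{R^2}{r^2}.
$$

In this limit we measure lengths, times and energies in units of $1/c$, $1/c^2$ and $nc$. We expand $\Psi=\sqrt n\,(\psi\varphi_0+\sum_{j>0}\psi_j\varphi_j)$ and put $\rho=|\psi|^2$. To lowest order, Eq. (1) gives

$$
\psi_j=-\frac{c^2}{\Delta_j}\left(I_j\rho\psi-\tfrac12K_j\psi_{xx}\right),
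$$

and each mode lowers the energy density by $(\Delta_j/c^2)|\psi_j|^2$. After an integration by parts, the energy density is

$$
\mathcal H=\tfrac12|\psi_x|^2+\tfrac12(\rho-1)^2+\mathcal H_1, \tag{2}
$$

$$
\mathcal H_1=-\sum_{j>0}\frac{c^2}{\Delta_j}\Big[I_j^2(\rho-1)^3+I_jK_j\big(\rho|\psi_x|^2+\tfrac12\rho_x^2\big)+\tfrac14K_j^2|\psi_{xx}|^2\Big]. \tag{3}
$$

Terms linear and quadratic in $\rho$ have been absorbed into $\mu$ and $c$. We shall find that the emission depends on the trap through the single parameter

$$
\epsilon=-3\sum_{j>0}\frac{c^2}{\Delta_j}\left(I_j^2-I_jK_j+\tfrac12K_j^2\right). \tag{4}
$$

For a straight guide with isotropic frequency $\omega_\perp$, one has $K_j=0$, $I_j=2^{-j}$ and $\Delta_j=2j\omega_\perp$. Then $\epsilon=-\frac32\ln(4/3)\,c^2/\omega_\perp$, which is the coupling of Ref. [7].

## III. Dark solitons

### A. Black soliton

Let $f(x,\mathbf r_\perp)$ be the real stationary solution that is odd in $x$ and tends to $\pm\Phi$ as $x\to\pm\infty$. Its tail is

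$$
f\simeq\Phi-\chi(\mathbf r_\perp)e^{-\kappa x},\qquad x\to+\infty. \tag{5}
$$

Here $\kappa^2/2$ is the lowest eigenvalue of $\hat H_\perp-\mu+3g\Phi^2$, which we assume to be discrete, and $\chi\ne0$ is a corresponding eigenfunction. The soliton removes $N_d=\int(\Phi^2-f^2)$ atoms, and its grand-canonical energy $E_0$ satisfies $E_0'=N_d$.

Small perturbations are governed by

$$
L_-=\hat H-\mu+gf^2,\qquad L_+=\hat H-\mu+3gf^2. \tag{6}
$$

We work below the threshold of the transverse instability [7] and assume that the only bounded zero modes are the symmetry modes, $L_-f=0$ and $L_+f_x=0$.

### B. Gray solitons

To first order in its velocity, a gray soliton is $f+ivh$. The function $h$ is the bounded even solution of

$$
L_-h=-f_x,\qquad h\to\eta\Phi\quad(|x|\to\infty), \tag{7}
$$

so the phase jump is $\pi-2\eta v$. With $(\cdot,\cdot)$ denoting the spatial scalar product, the energy is $E_0+v^2(h,L_-h)=E_0-\frac12mv^2$, where

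$$
m=2(f_x,h)>0. \qquad\text{We also define}\qquad v_0^2=\frac{2\kappa}{m}\int_\perp\chi^2. \tag{8}
$$

The inertial mass is $-m$, and its negative sign is part of our stability assumption. We shall use the combination $b=h-\eta f$. It also solves $L_-b=-f_x$, and it tends to $0$ as $x\to+\infty$ and to $2\eta\Phi$ as $x\to-\infty$.

In the tight limit we start from the multisoliton solutions of Eq. (2) with $\mathcal H_1=0$ [1,14]. Their density is $\rho=1-\partial_x^2\ln\tau$, with

$$
\begin{gathered}
\tau=\sum_{\nu_j=0,1}e^{\sum_j\nu_j\zeta_j}\prod_{j<l}A_{jl}^{\nu_j\nu_l},\qquad
A_{jl}=\frac{1-v_jv_l-w_jw_l}{1-v_jv_l+w_jw_l},\\
\zeta_j=2w_j(x-v_jt),\qquad v_j^2+w_j^2=1.
\end{gathered} \tag{9}
$$

The products $\tau\psi$ and $\tau\bar\psi$ follow from $\tau$ on multiplying each $e^{\zeta_j}$ by $(v_j-iw_j)^2$ and $(v_j+iw_j)^2$, respectively. For two solitons with $v_1>v_2$ we write $A=A_{12}$, so that $\tau=1+e^{\zeta_1}+e^{\zeta_2}+Ae^{\zeta_1+\zeta_2}$.

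These expressions remain solutions for complex parameters, with $\psi$ and $\bar\psi$ treated as independent. Add a third soliton with $w_3=ik/2$ and $v_3=\lambda=\omega/k$, where $\omega=|k|\sqrt{1+k^2/4}$. The part linear in $e^{\zeta_3}$ is an exact Bogoliubov mode of the colliding pair. Denoting variations along this mode by $\delta$, we have

$$
\begin{gathered}
\delta\rho=-U_{xx},\qquad d_j=A_{j3}-1,\\
U=\frac{e^{i(kx-\omega t)}}{k^2}\Big[1+\big(d_1\partial_{\zeta_1}+d_2\partial_{\zeta_2}+d_1d_2A\partial_A\big)\ln\tau\Big].
\end{gathered} \tag{10}
$$

Since $|A_{j3}|=1$, the wave $\delta\rho$ has unit amplitude away from the solitons.

## IV. The dynamics

### A. Slow collisions ($X\ll1$, arbitrary confinement)

A slow collision lasts a time of order $1/v$ and occupies a length of order $\ln(1/v)$. It is therefore a point source for the sound that it emits. The strength of the source is the rate at which atoms leave the collision region, so we need the number of atoms in that region to order $v^2$.

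Place the solitons at $x=\pm a(t)$ and write

$$
\begin{gathered}
\Psi=F+i\dot a\,G+F_2+\dots,\\
F=f(x-a)+f(-x-a)+\Phi,\qquad G=b(x-a)+b(-x-a)-2\eta\Phi.
\end{gathered} \tag{11}
$$

We count $\dot a^2$, $\ddot a$, $e^{-2\kappa a}$ and the real correction $F_2$ as $O(v^2)$. Every term omitted below is smaller than those retained by a positive power of $v$, up to logarithms.

By Eq. (7), the imaginary part of Eq. (1) holds at order $v$. At order $v^2$ its real part reads

$$
L_+[F]F_2=-Q-\ddot a\,G-\dot a^2(G_a+gFG^2),\qquad Q=(\hat H-\mu+gF^2)F. \tag{12}
$$

Here $L_+[F]$ is $L_+$ with $f$ replaced by $F$. With $f_\pm=f(\pm x-a)$, the residual is

$$
Q=3g(f_++f_-)(f_++\Phi)(f_-+\Phi)=O(e^{-2\kappa a}).
$$

We first find the trajectory by projecting Eq. (12) on $F_a$, which annihilates the left-hand side at this order. The term in $\ddot a$ contains $(F_a,G)=-m$. The term in $\dot a^2$ contains $2[(f_x,b_x)-g(ff_x,b^2)]$. This vanishes, as one sees by differentiating $L_-b=-f_x$ with respect to $x$ and projecting on $b$.

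The force follows from the stress at the midpoint, as for kinks [15]. We use

$$
2\int_\perp QF_x=\partial_x\int_\perp\Big[F(\hat H_\perp-\mu)F+\tfrac g2F^4-\tfrac12F_x^2\Big].
$$

For $x>0$ we may replace $F_a$ by $-F_x$. At $x=0$ we have $F_x=0$ and $F\simeq-\Phi+2\chi e^{-\kappa a}$. Hence

$$
(F_a,Q)=2\kappa^2e^{-2\kappa a}\int_\perp\chi^2=\kappa mv_0^2e^{-2\kappa a}. \tag{13}
$$

The grand-canonical energy of $F$, whose derivative with respect to $a$ is $2(F_a,Q)$, is thus $2E_0+W$ with $W=-mv_0^2e^{-2\kappa a}$. The equation of motion is $\ddot a=\kappa v_0^2e^{-2\kappa a}$, an exponential repulsion as in 1D [2]. Its solution is

$$
\kappa a=\ln\frac{v_0\cosh T}{v},\qquad \frac{\ddot a}{\kappa}=v^2-\dot a^2=v^2\,\mathrm{sech}^2T,\qquad T=\kappa vt. \tag{14}
$$

Next we calculate the excess number of atoms,

$$
N=\int(F^2-\Phi^2)+2(F,F_2)+\dot a^2(G,G).
$$

We do not have to solve for $F_2$. Differentiating the definition of $Q$ gives $L_+[F]F'=F+Q'$, so $(F,F_2)=(F',L_+[F]F_2)$ at this order. Differentiating the energy of $F$ gives

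$$
2N_d+W'=-\int(F^2-\Phi^2)+2(F',Q).
$$

Together with Eq. (12), these relations yield

$$
N=-2N_d-W'-2\ddot a\,(F',G)+\dot a^2\Big[\big(G,(1-2gFF')G\big)-2(F',G_a)\Big]. \tag{15}
$$

Each scalar product equals twice the single-soliton integral over $x>-a$.

To evaluate $(F',G)$, note that $\int_\perp f'h$ is odd in $x$ and tends to $\pm\eta n'/2$. The function $\int_\perp ff'$ is even, tends to $n'/2$, and has an integrated deficit $N_d'/2$. With $b=h-\eta f$, this gives

$$
(F',G)=\eta N_d'-2\eta n'a.
$$

To evaluate the square bracket, differentiate $L_-b=-f_x$ with respect to $\mu$, project on $b$, and use $(f_x,b)=m/2$. The result is $\big(b,(1-2gff')b\big)=2(b,f'_x)-m'/2$. The bracket therefore equals

$$
-m'+4\int\partial_x(bf')=4\eta n'-m'. \tag{16}
$$

Inserting Eq. (14) into Eq. (15), we obtain

$$
N(t)-N(\pm\infty)=v^2\,\mathrm{sech}^2T\left[\alpha\ln\frac{v_0\cosh T}{v}+\beta\right], \tag{17}
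$$

$$
\boxed{\ \alpha=4\eta n'-2m\frac{\kappa'}{\kappa},\qquad
\beta=2\frac{(mv_0)'}{v_0}-2\kappa\eta N_d'-4\eta n'.\ } \tag{18}
$$

Outside the collision region, the density and current perturbations obey linear acoustics with the source fixed by atom conservation,

$$
\delta n_t+\delta J_x=-\dot N\,\delta(x),\qquad \delta J_t+c^2\delta n_x=0. \tag{19}
$$

Reflection symmetry excludes a net force in the second equation. The resulting field has amplitude $O(v^3\ln v)$, so it does not react on Eq. (17) at the order retained.

The spectrum of the source follows from

$$
\int e^{2iuT}\mathrm{sech}^\nu T\,dT=\frac{2^{\nu-1}|\Gamma(\nu/2+iu)|^2}{\Gamma(\nu)}
$$

and its derivative at $\nu=2$. With $u=\omega/(2\kappa v)$, the Fourier transform of Eq. (17) is

$$
\widetilde N(\omega)=\frac v\kappa\,\frac{2\pi u}{\sinh\pi u}\,C(u),\qquad
C(u)=\alpha\Big[\ln\frac{v_0}{2v}+1-\sigma(u)\Big]+\beta, \tag{20}
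$$

where $\sigma(u)=\sum_{l\ge1}u^2/[l(l^2+u^2)]$.

As a first check, take the 1D GP equation with $g=1$. There $n=\mu$, $\eta=\mu^{-1/2}$, $m=4\sqrt\mu$ and $\kappa=v_0=N_d=2\sqrt\mu$. Equation (18) gives $\alpha=\beta=0$, as integrability requires.

### B. Collisions at arbitrary velocities ($|\epsilon|\ll1$)

Let $\psi^{(1)}$ be the first-order correction that $\mathcal H_1$ produces in the two-soliton solution. Pairing its equation with the mode (10) cancels the linearized operator and leaves

$$
\frac{d}{dt}\,i\!\int\big(\delta\bar\psi\,\psi^{(1)}-\delta\psi\,\bar\psi^{(1)}\big)dx=\int\delta\mathcal H_1\,dx. \tag{21}
$$

Long before and long after the collision, the parts of $\psi^{(1)}$ attached to the solitons contribute terms that oscillate at the nonzero frequencies $\omega-kv_j$. The outgoing sound is faster than either soliton and contributes a constant. This constant is $\langle\delta\mathcal H_1\rangle$, the space-time integral of $\delta\mathcal H_1$ with the oscillating end terms removed by adiabatic switching.

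The sound ends up on a uniform background, where the normalization is easily fixed. A potential $\mathcal V$ drives the Fourier components of the density according to $\ddot\rho_k+\omega^2\rho_k=-k^2\mathcal V_k$. It deposits the energy $\frac12k^2|\widetilde{\mathcal V}(k,\omega)|^2$ per interval $dk/2\pi$, while the constant in Eq. (21) has modulus $|\widetilde{\mathcal V}|$. Hence

$$
dE=\frac{k^2}{4\pi}\,|\langle\delta\mathcal H_1\rangle|^2\,dk,\qquad -\infty<k<\infty. \tag{22}
$$

To evaluate the integral, write $kx-\omega t=p_1\zeta_1+p_2\zeta_2$, with

$$
p_1=\frac{\omega-kv_2}{2w_1(v_1-v_2)},\qquad p_2=-\frac{\omega-kv_1}{2w_2(v_1-v_2)}. \tag{23}
$$

The variation of any local quantity $O$ has the form $\delta O=e^{i(kx-\omega t)}o(\zeta_1,\zeta_2)$, where $o$ is a smooth function of the variables $\tanh(\zeta_j/2)\in[-1,1]$. Two integrations by parts turn the regularized integral into an absolutely convergent one,

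$$
\langle\delta O\rangle=-\frac1{p_1p_2}\iint e^{i(kx-\omega t)}\,\partial_{\zeta_1}\partial_{\zeta_2}o\;dx\,dt. \tag{24}
$$

We write $O\doteq0$ when $\langle\delta O\rangle=0$. This holds for total derivatives with respect to $x$ or $t$.

Conserved densities, their currents, and certain bilinear combinations of them are known not to break integrability at first order (see Ref. [16] and references therein). We use this idea in the following form.

Suppose that $q_t+\mathcal J_x=0$. Evaluate Eq. (24) for $\delta q$ and $\delta\mathcal J$ at an independent pair $(\tilde k,\tilde\omega)$, keeping the functions $o$ fixed. The results $\hat q$ and $\hat{\mathcal J}$ are continuous near $(k,\omega)$ and satisfy $(\tilde\omega-\omega)\hat q=(\tilde k-k)\hat{\mathcal J}$. Approaching $(k,\omega)$ along each axis gives $q\doteq0$ and $\mathcal J\doteq0$.

Put $P=|\psi_x|^2$, $S=|\psi_{xx}|^2$ and $J=\mathrm{Im}\,\bar\psi\psi_x$. The unperturbed equation has the conserved densities [14]

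$$
\begin{gathered}
\rho,\qquad J,\qquad P+\rho^2,\qquad q_3=\mathrm{Im}\,\bar\psi_x\psi_{xx}+3\rho J,\\
q_4=S+6\rho P+\rho_x^2+2\rho^3.
\end{gathered} \tag{25}
$$

Direct differentiation gives the currents of $J$ and $q_3$,

$$
\Pi=P+\tfrac12\rho^2-\tfrac14\rho_{xx},\qquad
\mathcal J_3=S+\tfrac92\rho P+\rho^3-\tfrac34\rho\rho_{xx}-\tfrac14P_{xx}.
$$

Comparing $P+\rho^2$ with $\Pi$ shows that $\rho^2\doteq0$, and therefore $(\rho-1)^3\doteq\rho^3$.

The first two conservation laws also give $\delta J=U_{xt}$ and $\delta\Pi=-U_{tt}$. There are no integration constants, because all these quantities carry the factor $e^{ikx}$. Integrating by parts,

$$
\langle\delta(\rho\Pi-J^2)\rangle=-\langle U(\Pi_{xx}+\rho_{tt}+2J_{xt})\rangle=0.
$$

Since $J^2=\rho P-\rho_x^2/4$, this says that $\rho^3+\rho_x^2\doteq0$. Combining it with $q_4\doteq0$ and $\mathcal J_3\doteq0$, we find

$$
\rho_x^2\doteq-\rho^3,\qquad \rho P\doteq-\tfrac12\rho^3,\qquad S\doteq2\rho^3. \tag{26}
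$$

All the terms of Eq. (3) thus radiate in the same way. We have $\langle\delta\mathcal H_1\rangle=\epsilon\mathcal M$, with $\epsilon$ given by Eq. (4) and $\mathcal M=\frac13\langle\delta(\rho^3)\rangle$.

To calculate $\mathcal M$ we use the next flow of the integrable hierarchy, $\psi_s=\psi_{xxx}-6\rho\psi_x$. It commutes with the time evolution and acts on Eq. (9) by $\zeta_j\to\zeta_j-2w_j(4v_j^2+2)s$ [14]. Differentiation gives

$$
\begin{gathered}
\rho_s=\partial_x\big[\rho_{xx}-3(P+\rho^2)\big],\qquad (P+\rho^2)_s=Y_x,\\
Y=P_{xx}-3S-12\rho P+2\rho\rho_{xx}-\rho_x^2-4\rho^3.
\end{gathered} \tag{27}
$$

Thus $\rho_{ss}=\partial_x^2(\rho_{xs}-3Y)$, and so $U_{ss}=3\,\delta Y-\delta\rho_{xs}$. Equation (26) gives $Y\doteq-\rho^3$, whence $\mathcal M=-\frac19\langle U_{ss}\rangle$.

Inside the brackets we may replace $\partial_s$ by

$$
\mathcal D=\partial_s-4(v_1+v_2)\partial_t+(2-4v_1v_2)\partial_x.
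$$

This operator satisfies $\mathcal D\zeta_j=-8w_j(v_j-v_1)(v_j-v_2)$, so it acts only on the exponential in $U$. We arrive at

$$
\mathcal M=\tfrac{16}9\,k^2(\lambda-v_1)^2(\lambda-v_2)^2\,\langle U\rangle. \tag{28}
$$

By Eq. (10), only the transform $\Lambda=\iint e^{ip_1\zeta_1+ip_2\zeta_2}\ln\tau\,d\zeta_1d\zeta_2$ remains, regularized as in Eq. (24). For $0<\mathrm{Re}\,y_j<1$, integration over $\zeta_1$ followed by Euler's integral [17] gives

$$
\iint\frac{e^{y_1\zeta_1+y_2\zeta_2}}{\tau}\,d\zeta_1d\zeta_2
=\frac{\pi^2\,{}_2F_1(y_1,y_2;1;1-A)}{\sin\pi y_1\,\sin\pi y_2}.
$$

Its limit at $y_j=1+ip_j$ is $\partial_A\Lambda$. At $A=1$ the function $\tau$ factorizes and $\Lambda=0$. Integrating over $A$, we get

$$
\Lambda=\frac{\pi^2(1-A)\,{}_2F_1(1+ip_1,1+ip_2;2;1-A)}{\sinh\pi p_1\,\sinh\pi p_2}. \tag{29}
$$

Including the Jacobian of $(x,t)\to(\zeta_1,\zeta_2)$,

$$
k^2\langle U\rangle=\frac{d_1d_2}{4w_1w_2(v_1-v_2)}\left[A\partial_A-\frac{ip_1}{d_2}-\frac{ip_2}{d_1}\right]\Lambda.
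$$

Finally, Eq. (9) gives $1/d_j=-\frac12+i(1-v_j\lambda)/(w_jk)$ and $|d_j|=w_j|k|/|\lambda-v_j|$. The spectrum is therefore $dE=\epsilon^2k^2|\mathcal M|^2dk/4\pi$, with

$$
\boxed{\ |\mathcal M|=\frac{16}9\,w_1w_2(v_1-v_2)\,\frac{\pi p_1}{\sinh\pi p_1}\,\frac{\pi p_2}{\sinh\pi p_2}\,\big|(A\partial_A+B)Z\big|,\ } \tag{30}
$$

$$
\begin{gathered}
Z=A^{i(p_1+p_2)/2}(1-A)\,{}_2F_1(1+ip_1,1+ip_2;2;1-A),\\
B=\frac{1+\lambda^2-\lambda(v_1+v_2)}{2w_1w_2}.
\end{gathered} \tag{31}
$$

The derivative is taken at fixed $p_j$, and $Z$ is real by Euler's transformation.

Equation (30) covers head-on and overtaking collisions. For a symmetric collision, $v_1=-v_2=X$, one has $A=X^2$. The spectrum is smooth at $X=1/2$, where the collision changes from reflection to transmission [2,3]. At this order, that change is not a threshold for dissipation.

## V. Dependence of the losses on $X$

### A. Energy

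Consider first a ring so large that the sound does not return during the collision. By Eq. (19), two pulses with $\delta n=-\dot N/2c$ leave the source. Their energy density is $c^2\delta n^2/n$, so the loss is $\Delta E=(c/2n)\int\dot N^2dt$. With $y=\tanh T$, Eq. (17) gives

$$
\Delta E=\frac{2c\kappa v^5}{n}\int_{-1}^1y^2(1-y^2)\Big[\alpha\ln\frac{v_0}{v}+\beta-\frac\alpha2-\frac\alpha2\ln(1-y^2)\Big]^2dy.
$$

The weight $y^2(1-y^2)$ has integral $4/15$. Differentiating the beta function shows that, under this weight, $\ln(1-y^2)$ has mean $2\ln2-\frac{31}{15}$ and variance $\frac{811}{225}-\frac{\pi^2}3$. We obtain the slow-collision law

$$
\boxed{\ \Delta E=\frac{8c\kappa}{15n}\,v^5\left\{\Big[\alpha\Big(\ln\frac{v_0}{2v}+\frac8{15}\Big)+\beta\Big]^2+C_0\,\alpha^2\right\},\ } \tag{32}
$$

where $C_0=\frac{811}{900}-\frac{\pi^2}{12}\simeq0.079$. Its evaluation for a given trap requires only the black soliton and the linear problem (7) at neighboring values of $\mu$.

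We can now test the two calculations against each other. For a tight straight guide, $\mathcal H_1=\frac\epsilon3(\rho-1)^3$. To first order in $\epsilon$, the stationary equation and Eq. (7) give

$$
f_x=(1-f^2)\Big[1-\frac\epsilon3(1-f^2)\Big],\qquad h=1+\frac\epsilon3(1+f^2).
$$

The first relation integrates to $x=\mathrm{artanh}f+\epsilon f/3$, so $\chi=2(1+2\epsilon/3)$. At a neighboring density $n$, scaling replaces $\epsilon$ by $\epsilon n$. Thus $\kappa=2c$ and

$$
\begin{gathered}
\eta=\frac1c\Big(1+\frac{2\epsilon n}3\Big),\qquad m=\frac{4n}c\Big(1+\frac{4\epsilon n}9\Big),\\
N_d=\frac{2n}c\Big(1+\frac{2\epsilon n}9\Big),\qquad v_0=2c\Big(1+\frac{4\epsilon n}9\Big).
\end{gathered} \tag{33}
$$

At $n=c=1$ we have $n'=1$ and $c'=\frac12+\epsilon$, and Eq. (18) gives

$$
\alpha=-\frac{64}9\,\epsilon,\qquad \beta=\frac{32}3\,\epsilon. \tag{34}
$$

In particular, the leading coefficient in Eq. (32) is nonzero for sufficiently tight confinement.

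On the other hand, let $X\to0$ in Eq. (30) at fixed $u=|k|/4X$. Then $p_1\to u$, $p_2\to-u$ and $B\to1$. The logarithmic expansion of the hypergeometric function [17] gives $Z\simeq-[\ln A+2\sigma(u)]\sinh(\pi u)/(\pi u)$, so that

$$
|\mathcal M|\simeq\frac{32}9\,X\,\frac{2\pi u}{\sinh\pi u}\,\Big|\ln\frac1X-\frac12-\sigma(u)\Big|. \tag{35}
$$

This is exactly $|\widetilde N/\epsilon|$ as given by Eqs. (20) and (34). The two methods agree at every frequency, including the constant next to the logarithm. In physical units, their common result is

$$
\frac{\Delta E}{\hbar nc}\simeq\frac{65536}{1215}\,\epsilon^2X^5\left[\Big(\ln\frac1X-\frac{29}{30}\Big)^2+C_0\right],\qquad X\ll1. \tag{36}
$$

For shallow solitons, put $w^2=1-X^2$ and $k=2wp$. Then $p_1\to|p|$, $p_2=O(w^2)$ and $B=w^{-2}+p^2/2$. The series $Z=(1-A)+\frac12(1-p_1p_2)(1-A)^2+\dots$ gives

$$
|\mathcal M|\simeq\frac{16}9\,w^4(1+p^2)\frac{\pi p}{\sinh\pi p}.
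$$

The integrals $\pi\int_0^\infty p^{2j}\sinh^{-2}(\pi p)\,dp$ equal $\frac1{30}$, $\frac1{42}$ and $\frac1{30}$ for $j=2,3,4$. Therefore

$$
\frac{\Delta E}{\hbar nc}\simeq\frac{4096}{2835}\,\epsilon^2(1-X^2)^{11/2},\qquad X\to1. \tag{37}
$$

The pair has energy $\frac83\hbar nc(1-X^2)^{3/2}$. The fraction that it radiates thus vanishes at both ends of the velocity range and peaks in between, which is the behavior found numerically in Ref. [5].

### B. Soliton velocity

Two slow solitons have the energy $2E_0-mv^2$, so each gains the speed

$$
\Delta v=\frac{\Delta E}{2mv}\simeq\frac{4c\kappa\alpha^2}{15nm}\,v^4\ln^2\frac{v_0}{v}. \tag{38}
$$

The relative gain falls as $X^3\ln^2X$, which makes slow collisions appear elastic.

In the tight limit, a change $\Delta v_j$ alters the momentum of soliton $j$ by $-4w_j\Delta v_j$ and its energy by $-4v_jw_j\Delta v_j$. Sound of energy $dE$ carries the momentum $dE/\lambda$. The two conservation laws give

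$$
\Delta v_1=\frac{\int(1-v_2/\lambda)\,dE}{4w_1(v_1-v_2)},\qquad
\Delta v_2=-\frac{\int(1-v_1/\lambda)\,dE}{4w_2(v_1-v_2)}. \tag{39}
$$

Since $|\lambda|\ge1$, both integrands are nonnegative, and a collision can only push the two velocities apart. When one soliton overtakes another, the slower one is slowed further. It becomes darker and gains energy, while the faster one supplies both this gain and the sound.

### C. Turning points and the size of the ring

The sound from a slow collision has a wavelength of order $1/(\kappa X)$, which can exceed the circumference. We then solve Eq. (19) with periodic boundary conditions, letting $X\to0$ at fixed $XR$. The source (17) is unchanged, because the returning sound is still of order $v^3\ln v$.

The component $e^{ilx/R}$ of $\delta n$ is an oscillator of frequency $\omega_l=|l|c/R$, driven by $-\ddot N/2\pi R$. It is left with the amplitude $\omega_l|\widetilde N(\omega_l)|/2\pi R$. Summing the energies of these oscillators gives

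$$
\boxed{\ \Delta E=\frac{8\pi c^2v^4}{nR}\sum_{l\ge1}\frac{u_l^4\,C(u_l)^2}{\sinh^2\pi u_l},\qquad u_l=l\,\frac{X_*}{X},\qquad X_*=\frac1{2\kappa R}.\ } \tag{40}
$$

For $X\gg X_*$ the sum becomes an integral and reproduces Eq. (32). For $X\ll X_*$ the collision is adiabatic even for the lowest sound mode, and Eq. (40) reduces to

$$
\Delta E\simeq\frac{32\pi c^6X_*^4}{nR}\,C(u_1)^2\,e^{-2\pi X_*/X}. \tag{41}
$$

The crossover $X_*$ can be read from the turning points. For a collision centered at the angle $\pi/2$, Eq. (14) gives

$$
\theta_M=\frac\pi2-2X_*\ln\frac{v_0}{v}. \tag{42}
$$

Reference [3] reports $\theta_M/\pi=0.37008$ at $X=0.01$ and $0.44485$ at $X=0.1$. Taking these nominal velocities at face value, we estimate $X_*\approx0.05$. The run found there to be elastic lies well below the crossover, and the inelastic one lies above it.

This comparison is qualitative. The inferred value $\kappa R\approx10$ is well under the 1D value $2cR\approx17$, so that trap appears to lie outside the tight limit, and its $\alpha$ and $\beta$ would have to be computed numerically. The inelastic runs of Ref. [3] also start from approximate profiles and develop vortices. We do not claim to reproduce their rate of acceleration.

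## VI. Conclusions

We have obtained quantitative laws for the collisional losses of dark solitons. A slow pair radiates because the number of atoms in the collision region changes while the solitons turn around. Two static coefficients, $\alpha$ and $\beta$, describe this change for any transverse confinement that supports a stable black soliton. They vanish in the integrable limit, and otherwise they fix the loss through Eq. (32). In a finite ring, the discreteness of the sound spectrum suppresses the loss exponentially below $X_*=1/(2\kappa R)$.

For tight confinement, the cross section and curvature of the torus enter through one parameter, and Eq. (30) gives the spectrum for every pair of velocities. Its low-velocity limit coincides with the independent slow-collision calculation.

These results describe one collision on a quiet background. The evolution over many collisions also depends on the sound stored in the ring, and it remains to be studied, as do collisions of solitonic vortices.
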